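\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hgy}{\mathsf{H}}
\newcommand{\gnd}{\mathbb{G}_{n,d}}
\newcommand{\gnp}{\mathbb{G}(n,d/n)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cost}{cost}
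\DeclareMathOperator{\dist}{dist}

\title{Polynomial Trade-Offs for CSP Hierarchies Through Common Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that for $3\le d\le n^{1/10}$, with high probability, the cohomological $k$-consistency algorithm for $3$-colorability accepts a random $d$-regular $n$-vertex graph for all $k$ up to $\Omega(n/(d^6\log d))$. The previous bound, due to Conneryd, Ghannane, and Pang [SODA 2026], was $n\cdot d^{-O(d)}$. In the worst case, we show that the level needed for $c$~vs.~$\ell$-coloring is $n/\ell^{1+\Theta(1/c)}$, and that the level needed for approximate graph homomorphism with a template of odd girth $g$ is $n/\ell^{\Theta(g)}$. The latter result answers a question of the same authors. All our lower bounds also hold for polynomial calculus degree over every field.
\end{abstract}

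\section{Introduction}

A \emph{constraint satisfaction problem (CSP)} asks whether an input structure has a homomorphism to a fixed template. By the dichotomy theorem of Bulatov~\cite{Bul17} and Zhuk~\cite{Zhu20}, each such problem with a finite template is either tractable or NP-complete. No such classification is known for \emph{promise CSPs}, where the input either maps to a strict template or fails to map even to a relaxed one.

Two promise problems on graphs serve as standard test cases. In \emph{$c$~vs.~$\ell$-coloring}, we must tell $c$-colorable graphs from graphs of chromatic number greater than~$\ell$. In \emph{approximate graph homomorphism}, the first condition is replaced by the existence of a homomorphism to a fixed non-bipartite graph $H$; we call this problem \emph{$H$~vs.~$\ell$-coloring}. It becomes easier as $\ell$ grows and as the \emph{odd girth} of $H$, the length of its shortest odd cycle, grows.

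Two recent preprints show that $3$~vs.~$\ell$-coloring is NP-hard for every constant $\ell$~\cite{OAI26,FMW26}. On the algorithmic side, a preprint of Deguchi, Kawarabayashi, Yoneda, and Yoneda~\cite{DKYY26} colors $3$-colorable $n$-vertex graphs with $O(n^{0.1537})$ colors in randomized polynomial time. This paper concerns the whole range from constant to polynomial $\ell$, and asks how the resources needed by CSP algorithms depend on $\ell$.

\subsection{CSP Hierarchies}

A \emph{hierarchy} is a sequence of increasingly strong relaxations whose $k$-th \emph{level} can be solved in time $n^{O(k)}$. The most basic one is \emph{$k$-consistency}, which looks for a family of solutions on sets of at most $k$ variables that is closed under restriction and extension. The \emph{cohomological $k$-consistency} algorithm of \'O~Conghaile~\cite{OC22} asks in addition that each member of the family be part of an integer solution to a global system of linear equations. It solves the tractable CSP that Lichter and Pago~\cite{LP24} used to defeat several other affine hierarchies, and it has been considered a candidate for a single algorithm that solves all tractable CSPs; see also~\cite{BHZ26}.

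\subsection{Lower Bounds for CSP Hierarchies}

For constant $\ell$, plain $k$-consistency needs a linear level for approximate graph coloring and approximate graph homomorphism~\cite{AD22,CZ24a,CN25}. Ciardo and \v{Z}ivn\'y~\cite{CZ24b} ruled out constant levels of a hierarchy that combines semidefinite programming with linear equations. Chan and Ng~\cite{CN25} proved linear lower bounds for cohomological $k$-consistency on random instances of CSPs that are \emph{lax} and \emph{null-constraining}, but graph coloring is not lax.

The work closest to ours is that of Conneryd, Ghannane, and Pang~\cite{CGP26}. Their main theorem says that a random $d$-regular graph, whose chromatic number exceeds $d/(4\log d)$, is accepted by cohomological $k$-consistency for $3$-colorability for all $k\le n\cdot d^{-O(d)}$. This is optimal for constant $d$, but it says nothing once $d$ is of order $\log n$. They ask whether their result extends to approximate graph homomorphism. To our knowledge, their bound has not been improved and their question has remained open. The NP-hardness results mentioned above concern constant $\ell$ and worst-case instances.

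\subsection{CSP Hierarchies and Proof Complexity}

The theorem of~\cite{CGP26} is derived from a degree lower bound for \emph{polynomial calculus}~\cite{CEI96} due to Conneryd, de Rezende, Nordstr\"om, Pang, and Risse~\cite{CdRNPR23}. That bound builds on work of Romero and Tun\c{c}el~\cite{RT24} and on the method of Alekhnovich and Razborov~\cite{AR03}, and it has the same exponential dependence on $d$. A polynomial dependence on $d$ was known for the weaker resolution proof system~\cite{BCMM05}.

\subsection{Our Contributions}

Our first result replaces the factor $d^{O(d)}$ by a polynomial, on the same instances.

\begin{theorem}[Informal]\label{th:intro-random}
Let $3\le d\le n^{1/10}$. With high probability, a random $d$-regular $n$-vertex graph is accepted by the cohomological $k$-consistency algorithm for $3$-colorability for all $k$ up to $\Omega(n/(d^6\log d))$. Refuting its $3$-colorability in polynomial calculus, over any field, requires degree $\Omega(n/(d^6\log d))$.
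\end{theorem}

The full statement, which also covers Erd\H{o}s--R\'enyi graphs and more colors, is Theorem~\ref{th:random}. In the worst case we can take the gap further, and we nearly determine the trade-off between gap and level.

\begin{theorem}[Informal]\label{th:intro-coloring}
Cohomological $k$-consistency needs level $\Omega(n/(\ell^6\log^7\ell))$ to solve $3$~vs.~$\ell$-coloring. For each $c\ge3$ and all $\ell$ large enough in terms of $c$, it needs level $n/\ell^{1+O(1/c)}$ to solve $c$~vs.~$\ell$-coloring, while level $O(1+n/\ell^{1+1/(c-1)})$ suffices.
\end{theorem}

In particular, a polynomial level is needed for $3$~vs.~$n^{1/6-\epsilon}$-coloring for every $\epsilon>0$, and for $c$~vs.~$n^{1-\epsilon}$-coloring once $c$ is a large enough multiple of $1/\epsilon$. For example, level $n^{0.03}$ does not solve $3$~vs.~$n^{0.16}$-coloring, although the algorithm of~\cite{DKYY26} solves this problem in randomized polynomial time.

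Our last result answers the question of~\cite{CGP26} on approximate graph homomorphism.

\begin{theorem}[Informal]\label{th:intro-hom}
Let $H$ be a non-bipartite graph of odd girth $g$, and let $\ell$ be large enough in terms of $H$. Cohomological $k$-consistency does not solve $H$~vs.~$\ell$-coloring for $2\le k\le n/\ell^{9g}$, while level $O(1+n/\ell^{(g-1)/2})$ suffices. In particular, a linear level is needed for every constant $\ell$.
\end{theorem}

The lower bounds in Theorems~\ref{th:intro-coloring} and~\ref{th:intro-hom} are stated formally as Theorems~\ref{th:coloring} and~\ref{th:hom}, and they too hold for polynomial calculus degree over every field. The upper bounds are in Theorem~\ref{th:upper}, and they hold already for plain $k$-consistency.

\subsection{Technical Overview}

\paragraph{The Source of the Exponential Loss:}
The proofs in~\cite{CdRNPR23,CGP26} reduce each monomial modulo the ideal of a small \emph{closed} vertex set, with respect to one global monomial order. For these reductions to agree, closed sets must contain everything that can be reached from them along a path that decreases in the order. This enlarges a set by a factor of up to about $d^{\chi(G)}$. We use no global order, and we close sets only under adding dense pieces. This costs a factor of $O(\log d)$.

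\paragraph{Common Bases:}
For a closed set $U$, let $M(U)$ be the group of integer-valued functions on the colorings of $U$. Each closed $C\subseteq U$ gives a subgroup $M(C)$, consisting of the functions that depend only on the colors in $C$. We ask for one basis of $M(U)$ that contains a basis of every $M(C)$, compatibly with intersections. The bases for different sets $U$ need not be related in any way. A rank count shows that their existence alone yields a global direct sum decomposition, and both the level bound and the degree bound follow from it. Such decompositions have been studied as \emph{interaction decompositions} in connection with the marginal problem~\cite{SP19,BPSV20}. Our task is to construct them, over $\Z$, for colorings of sparse graphs.

\paragraph{Odd Cycles:}
Since we may treat each $U$ separately, we may use a coloring $\omega$ of $U$, which exists even though the whole graph has none. We measure other colorings by their displacement from $\omega$. For a suitable $\omega$, each coloring of a closed subset has a unique cheapest extension, and this extension can be recognized one vertex at a time. This gives a unitriangular common basis, much as the restriction sets of a shelling give a basis for a simplicial complex~\cite{Bjo92}.

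\paragraph{Cliques:}
To reach the exponent $1+O(1/c)$, we must allow a vertex to have $\Omega(c)$ neighbors in a closed set. Here we construct the dual basis instead, by extending signed measures on colorings one vertex at a time. The obstruction to each step lies in a homology group of a complex of partial list colorings, and this group vanishes when the lists are linear in the maximum degree. These complexes were studied by Engstr\"om~\cite{Eng11}, and our proof of the vanishing uses a decomposition from Blagojevi\'c and Blagojevi\'c~\cite{BB26}.

\subsection{Paper Organization}

Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:transfer} derives lower bounds from common bases, and Sections~\ref{sec:cycles} and~\ref{sec:cliques} construct such bases for odd cycles and for cliques. Sections~\ref{sec:coloring} and~\ref{sec:hom} apply them to approximate graph coloring and approximate graph homomorphism. Section~\ref{sec:upper} proves the upper bounds, and Section~\ref{sec:conclusion} lists open problems.

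\section{Preliminaries}\label{sec:prelims}

Logarithms are natural, and $[c]=\{1,\dots,c\}$.

\subsection{Graphs and Homomorphisms}

All graphs are finite and simple. Throughout, $G=(V,E)$ is the instance and $H$ is the template. For $X\subseteq V$, we write $e(X)$ for the number of edges of $G[X]$ and $\Hom(X)$ for the set of homomorphisms $G[X]\to H$, which we also call \emph{colorings} of $X$. The empty set has one coloring. The cycle $C_g$ has vertex set $\Z/g\Z$, with $i$ adjacent to $i\pm1$, so that $C_3=K_3$. We write $\gnd$ for the uniform distribution on $d$-regular $n$-vertex graphs (with $dn$ even), and $\gnp$ for the Erd\H{o}s--R\'enyi distribution with edge probability $d/n$.

\subsection{CSP Hierarchies}

A \emph{$k$-consistent collection} $\kappa$ assigns a nonempty set $\kappa(X)\subseteq\Hom(X)$ to each $X\subseteq V$ of size at most $k$, so that restriction maps $\kappa(X)$ onto $\kappa(Y)$ whenever $Y\subseteq X$. The \emph{$k$-consistency algorithm} accepts if such a collection exists. The linear system $\cL(\kappa)$ has a variable $z_{X,\varphi}$ for each $\varphi\in\kappa(X)$, and the equations
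\begin{equation}\label{eq:affine}
\sum_{\varphi\in\kappa(X)}z_{X,\varphi}=1,
\qquad
\sum_{\varphi\in\kappa(X):\ \varphi|_Y=\psi}z_{X,\varphi}=z_{Y,\psi}
\quad\text{for $Y\subseteq X$ and $\psi\in\kappa(Y)$.}
\end{equation}
A solution \emph{selects} $\varphi\in\kappa(X)$ if $z_{X,\varphi}=1$ and $z_{X,\varphi'}=0$ for all other $\varphi'\in\kappa(X)$.

The \emph{cohomological $k$-consistency algorithm}~\cite{OC22} starts with $\cH(X)=\Hom(X)$ and alternates two steps. It replaces $\cH$ by its largest $k$-consistent subcollection, rejecting if there is none. It then discards each coloring that no integer solution of $\cL(\cH)$ selects. It accepts if $\cH$ stabilizes.

\begin{observation}\label{obs:accept}
Suppose that $\kappa$ is $k$-consistent and that each of its members is selected by an integer solution of $\cL(\kappa)$. Then the cohomological $k$-consistency algorithm accepts.
\end{observation}
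\begin{proof}
If $\kappa\subseteq\cH$, then the first step keeps all of $\kappa$. So does the second, since a solution of $\cL(\kappa)$ padded with zeros solves $\cL(\cH)$.
\end{proof}

\subsection{Polynomial Calculus}

The statement $G\to H$ is encoded in variables $x_{v,a}$, for $v\in V$ and $a\in V(H)$, by the \emph{axioms}
\[
\sum_a x_{v,a}-1,\qquad x_{v,a}^2-x_{v,a},\qquad x_{v,a}x_{v,b}\ \ (a\ne b),\qquad x_{u,a}x_{v,b}\ \ (uv\in E,\ ab\notin E(H)).
\]
A \emph{polynomial calculus refutation} over a field $\F$ derives the polynomial $1$ from the axioms by taking linear combinations and by multiplying with variables. Its \emph{degree} is the largest degree of a polynomial in the derivation.

\begin{definition}[Hard instance]
Let $k\ge2$. The graph $G$ is \emph{$k$-hard for $H$} if the cohomological $k$-consistency algorithm with template $H$ accepts $G$, and there is no polynomial calculus refutation of $G\to H$ of degree at most $k$ over any field.
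\end{definition}

\begin{observation}\label{obs:mono}
If $G$ is $k$-hard for a subgraph $H_0$ of $H$, then $G$ is $k$-hard for $H$.
\end{observation}
\begin{proof}
The collection on which the algorithm for $H_0$ stabilizes satisfies the hypothesis of Observation~\ref{obs:accept} for $H$. Setting $x_{v,a}=0$ for $a\notin V(H_0)$ turns a refutation for $H$ into one for $H_0$ without raising the degree.
\end{proof}

\section{CSP Hierarchies and Common Bases}\label{sec:transfer}

This section reduces $k$-hardness to a property that can be checked within each small set separately. The reduction is Lemma~\ref{lem:transfer}.

\begin{definition}[Closure system]
A \emph{closure system} is a nonempty family $\cC$ of subsets of $V$ such that $C\cap C'\in\cC$ for all $C,C'\in\cC$. If $X$ is contained in some member, then $\cl(X)$ denotes the least such member. The system is \emph{$k$-covering} if every set of at most $k$ vertices is contained in a member.
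\end{definition}

Let $M(U)$ be the free abelian group of all functions $\Hom(U)\to\Z$. If $C\subseteq U$ and each coloring of $C$ extends to $U$, then we identify $M(C)$ with the subgroup of $M(U)$ of functions that depend only on the restriction to $C$.

\begin{definition}[Common basis]\label{def:common}
A set $U\in\cC$ \emph{has a common basis} if $\Hom(U)\neq\varnothing$ and there are a $\Z$-basis $\cB$ of $M(U)$ and sets $A(b)\subseteq U$, for $b\in\cB$, such that the following hold for all $C\in\cC$ with $C\subseteq U$.
\begin{enumerate}
\item Each coloring of $C$ extends to $U$.
\item The subgroup $M(C)$ is spanned by $\{b\in\cB: A(b)\subseteq C\}$.
\end{enumerate}
\end{definition}

\begin{lemma}[Decomposition lemma]\label{lem:decomp}
If every member of $\cC$ has a common basis, then there are subgroups $N(C)\le M(C)$, for $C\in\cC$, such that for every $U\in\cC$,
\begin{equation}\label{eq:decomp}
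M(U)=\bigoplus_{C\in\cC,\ C\subseteq U}N(C).
\end{equation}
\end{lemma}
\begin{proof}
Let $M^-(C)\le M(C)$ be the sum of the groups $M(C')$ over all members $C'\subsetneq C$. Take any member $U\supseteq C$, with common basis $\cB$. Then $M(C)$ is spanned by the $b\in\cB$ with $\cl(A(b))\subseteq C$, and $M^-(C)$ is spanned by those with $\cl(A(b))\subsetneq C$. Hence $M(C)/M^-(C)$ is free, and
\begin{equation}\label{eq:rank}
\operatorname{rank}\bigl(M(C)/M^-(C)\bigr)=\bigl|\{b\in\cB:\cl(A(b))=C\}\bigr|.
\end{equation}
The quotient does not depend on $U$. Since it is free, we can fix a complement $N(C)$ of $M^-(C)$ in $M(C)$ once and for all.

By induction on $|U|$, the groups $N(C)$ with $C\subseteq U$ generate $M(U)$. By~\eqref{eq:rank}, their ranks add up to $|\cB|$, which is the rank of $M(U)$. A surjection between free abelian groups of the same finite rank is injective, so the sum is direct.
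\end{proof}

\begin{lemma}\label{lem:transfer}
Let $k\ge2$. If $\cC$ is a $k$-covering closure system and every member of $\cC$ has a common basis, then $G$ is $k$-hard for $H$.
\end{lemma}
\begin{proof}
Form the external direct sum $\cM=\bigoplus_{C\in\cC}N(C)$. By~\eqref{eq:decomp}, each $U\in\cC$ has an embedding $\iota_U\colon M(U)\to\cM$ and a projection $\pi_U\colon\cM\to M(U)$ with $\pi_U\iota_U=\mathrm{id}$. For members $C\subseteq U$, the map $\iota_U$ agrees with $\iota_C$ on $M(C)$. In particular, $\mathbf 1=\iota_U(1)$ does not depend on $U$.

\emph{The level bound.} For $|X|\le k$, let $\kappa(X)$ consist of the restrictions to $X$ of the colorings of $\cl(X)$. This set is nonempty. If $Y\subseteq X$, then $\cl(Y)\subseteq\cl(X)$ and each coloring of $\cl(Y)$ extends to $\cl(X)$, so $\kappa$ is $k$-consistent.

For $\varphi\in\kappa(X)$, let $f_{X,\varphi}\in M(\cl(X))$ be the indicator function of the colorings that extend $\varphi$. The functions $f_{X,\varphi}$ and $f_{Y,\psi}$ satisfy~\eqref{eq:affine} as identities in $M(\cl(X))$. Therefore the elements $\iota_{\cl(X)}(f_{X,\varphi})$ satisfy all of $\cL(\kappa)$ in $\cM$, with $\mathbf 1$ in place of $1$.

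Now fix $X_0$ and $\varphi_0\in\kappa(X_0)$, and let $\alpha$ be a coloring of $U=\cl(X_0)$ that extends $\varphi_0$. Define the homomorphism $h\colon\cM\to\Z$ by $h(y)=(\pi_Uy)(\alpha)$. Since $h(\mathbf 1)=1$, the integers $z_{X,\varphi}=h(\iota_{\cl(X)}(f_{X,\varphi}))$ solve $\cL(\kappa)$. Since $z_{X_0,\varphi}=f_{X_0,\varphi}(\alpha)$, this solution selects $\varphi_0$. By Observation~\ref{obs:accept}, the algorithm accepts.

\emph{The degree bound.} We construct an analogue of Razborov's pseudo-reduction operator~\cite{Raz98}. Tensor all the groups and maps above with $\F$, keeping their names. Then $M(U)$ is the space of functions $\Hom(U)\to\F$, and~\eqref{eq:decomp} still holds. A polynomial that mentions only vertices of $U$ defines an element of $M(U)$, by reading $x_{v,a}$ as the indicator that $v$ has color $a$.

For a monomial $m$ of degree at most $k$, put $R(m)=\iota_U(m)$, where $U$ is any member containing the vertices of $m$. This does not depend on $U$, because every such $U$ contains the closure of these vertices. Extend $R$ linearly. We have $R(1)=\mathbf 1\ne0$. Each axiom mentions at most two vertices and vanishes on all colorings of their closure, so $R$ maps it to $0$.

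Fix a variable $x=x_{v,a}$, and define a linear map $T\colon\cM\to\cM$ summand by summand. For $f\in N(C)$, let $Tf=\iota_{\cl(C\cup\{v\})}(xf)$ if $C\cup\{v\}$ is contained in a member, and let $Tf=0$ otherwise. If $v\in U\in\cC$, then expanding $f\in M(U)$ according to~\eqref{eq:decomp} shows that $T\iota_U(f)=\iota_U(xf)$. For a monomial $m$ of degree less than $k$, we can take $U$ to contain the vertices of $xm$, and we get $R(xm)=TR(m)$. By linearity, $R(p)=0$ implies $R(xp)=0$ whenever $p$ has degree less than $k$. So $R$ vanishes on every line of a derivation of degree at most $k$, and no such line is $1$.
\end{proof}

\section{Common Bases for Odd Cycles}\label{sec:cycles}

In this section $H=C_g$, where $g\ge3$ is odd. The closed sets are those with no short \emph{hops} in the sense of~\cite{CdRNPR23}, but we do not require closure under descendants.

\begin{definition}[$L$-closed]
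A set $C\subseteq V$ is \emph{$L$-closed} if it contains every path of length at most $L$ with both endpoints in $C$, and every cycle of length at most $L$ that meets $C$.
\end{definition}

An intersection of $L$-closed sets is clearly $L$-closed.

\begin{definition}[Height]
A homomorphism $\omega$ from a graph to $C_g$ orients each edge: we write $u\to v$ if $\omega(v)=\omega(u)+1$. We say that $\omega$ has \emph{height at most $a$} if this orientation has no directed walk with more than $a$ edges. In particular, the orientation is then acyclic.
\end{definition}

\begin{lemma}\label{lem:cycle-basis}
Let $L\ge g-1+(g-2)a$. Let $\cC$ be a closure system of $L$-closed sets with least member $C_0$, and let $U\in\cC$. Suppose that $C_0$ has a coloring, and that $U\setminus C_0$ has a coloring $\omega$ of height at most $a$. Then $U$ has a common basis.
\end{lemma}

We first set up notation for the proof. For $\varphi\in\Hom(U)$ and $v\in U\setminus C_0$, define the \emph{displacement} $\delta_\varphi(v)\in\{0,\dots,g-1\}$ by
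\[
\varphi(v)=\omega(v)+2\delta_\varphi(v)\pmod g.
\]
We call $v$ \emph{low} if $\delta_\varphi(v)\le g-2$. We say that $v$ \emph{can be lowered} if $\delta_\varphi(v)\ge1$ and decreasing this one displacement by $1$ gives another coloring of $U$. We use two facts.
\begin{enumerate}
\item[(F1)] If $u\to v$, then displacements $\delta(u),\delta(v)\in\{0,\dots,g-2\}$ give adjacent colors if and only if $\delta(u)-\delta(v)\in\{0,1\}$.
\item[(F2)] The displacements at $v$ that are compatible with a given color at a neighbor of $v$ are two consecutive residues modulo $g$.
\end{enumerate}
For (F1), the color of $v$ minus that of $u$ is $1-2(\delta(u)-\delta(v))$. This is $\pm1$ exactly when $\delta(u)-\delta(v)$ is $0$ or $1$ modulo $g$, and we have $|\delta(u)-\delta(v)|\le g-2$. For (F2), the two compatible colors differ by $2$.

Let $A(\varphi)$ be the set of vertices of $U\setminus C_0$ that are not low or can be lowered, and let
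\[
\cost(\varphi)=\sum_{v\in U\setminus C_0}\delta_\varphi(v)+g|U|\cdot\bigl|\{v\in U\setminus C_0: v\text{ is not low}\}\bigr|.
\]
In the next two claims, $C\subseteq U$ is a member of $\cC$ and $\alpha\in\Hom(C)$. An extension of $\alpha$ to $U$ is \emph{low} if all vertices of $U\setminus C$ are low.

\begin{claim}\label{cl:low}
The coloring $\alpha$ has a low extension.
\end{claim}
\begin{proof}
Let $Y$ be the set of vertices in $U\setminus C$ that have a neighbor in $C$. This neighbor is unique, since $C$ is $2$-closed. By (F2), each $x\in Y$ has a displacement $\beta(x)\in\{0,\dots,g-2\}$ that is compatible with the color of its neighbor in $C$.

For $x,y\in U\setminus C$, let $\dist(x,y)$ be the least number of edges traversed in their forward direction by a walk from $x$ to $y$ in $G[U\setminus C]$, or $\infty$ if there is no such walk. Put
\[
\delta(y)=\max\bigl(\{0\}\cup\{\beta(x)-\dist(x,y):x\in Y\}\bigr)\in\{0,\dots,g-2\}.
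\]
If $u\to v$, then $\dist(x,u)\le\dist(x,v)\le\dist(x,u)+1$, and so $\delta(u)-\delta(v)\in\{0,1\}$. By (F1), $\delta$ defines a coloring of $U\setminus C$.

It remains to check that $\delta=\beta$ on $Y$. For this it suffices that $\dist(x,y)\ge g-2$ for distinct $x,y\in Y$. Otherwise, some path from $x$ to $y$ in $G[U\setminus C]$ has at most $g-3$ forward edges. Its backward edges form at most $g-2$ runs, each of length at most $a$. So the path has length at most $g-3+(g-2)a\le L-2$. Adding the edges from $x$ and $y$ to $C$ gives a path or a cycle that contradicts the fact that $C$ is $L$-closed.
\end{proof}

\begin{claim}\label{cl:unique}
The coloring $\alpha$ has exactly one extension $\varphi$ to $U$ with $A(\varphi)\subseteq C$. This extension is strictly cheaper than all others.
\end{claim}
\begin{proof}
Every low extension is cheaper than every extension that is not low. By Claim~\ref{cl:low}, a cheapest extension $\varphi$ exists and is low. No vertex outside $C$ can be lowered in it, so $A(\varphi)\subseteq C$.

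Conversely, let $\varphi$ be any extension with $A(\varphi)\subseteq C$. It is low. Let $\psi$ be any low extension. We show that $\delta_\varphi\le\delta_\psi$ on $U\setminus C$, which proves the claim.

Suppose not, and let $D$ be the set of vertices at which $\delta_\varphi-\delta_\psi$ attains its maximum over $U\setminus C$. This maximum is positive. Among the vertices of $D$ with the largest value of $\delta_\varphi$, choose one, $w$, that has no edge directed to another of them. This is possible by acyclicity. We have $\delta_\varphi(w)\geq 1$, and we check that $w$ can be lowered in $\varphi$.

Let $y\in U\setminus C$ be a neighbor of $w$. By (F1), lowering $w$ can violate the edge $wy$ in only two ways.
\begin{itemize}
\item We have $w\to y$ and $\delta_\varphi(y)=\delta_\varphi(w)$. Since $\delta_\psi(y)\le\delta_\psi(w)$, it follows that $y\in D$.
\item We have $y\to w$ and $\delta_\varphi(y)=\delta_\varphi(w)+1$. Since $\delta_\psi(y)\le\delta_\psi(w)+1$, it follows that $y\in D$.
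\end{itemize}
Both cases contradict the choice of $w$. If $w$ has a neighbor in $C$, then the displacements $\delta_\psi(w)<\delta_\varphi(w)\le g-2$ are both compatible with its color. By (F2), $\delta_\psi(w)=\delta_\varphi(w)-1$, so this edge is not violated either. Hence $w\in A(\varphi)\setminus C$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cycle-basis}]
Claim~\ref{cl:low} gives the first condition of Definition~\ref{def:common}. Applied to $C_0$, it also gives $\Hom(U)\ne\varnothing$. For $\varphi\in\Hom(U)$, let $b_\varphi\in M(U)$ be the indicator function of the colorings that agree with $\varphi$ on $\cl(A(\varphi))$, and put $A(b_\varphi)=A(\varphi)$. By Claim~\ref{cl:unique} for the set $\cl(A(\varphi))$,
\begin{equation}\label{eq:triangular}
b_\varphi(\varphi)=1,\qquad\text{and}\qquad b_\varphi(\psi)=0\ \text{ whenever $\psi\ne\varphi$ and $\cost(\psi)\le\cost(\varphi)$.}
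\end{equation}

Fix a member $C\subseteq U$, and let $\Phi=\{\varphi\in\Hom(U):A(\varphi)\subseteq C\}$. By Claim~\ref{cl:unique}, restriction to $C$ is a bijection $\Phi\to\Hom(C)$. So evaluation on $\Phi$ is an isomorphism $M(C)\to\Z^\Phi$. The functions $b_\varphi$ with $\varphi\in\Phi$ lie in $M(C)$. By~\eqref{eq:triangular}, the matrix $(b_\varphi(\psi))_{\varphi,\psi\in\Phi}$ is unitriangular when $\Phi$ is sorted by cost. These functions are therefore a $\Z$-basis of $M(C)$. The case $C=U$ shows that all the $b_\varphi$ together are a basis of $M(U)$.
\end{proof}

\section{Common Bases for Cliques}\label{sec:cliques}

With more colors, a weaker notion of closed set is enough.

\begin{definition}[$t$-stable]
A set $C\subseteq V$ is \emph{$t$-stable} if every vertex outside $C$ has fewer than $t$ neighbors in $C$.
\end{definition}

An intersection of $t$-stable sets is again $t$-stable. The goal of this section is the following lemma.

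\begin{lemma}\label{lem:clique-basis}
Let $t\ge2$ and $H=K_{18t}$. Let $\cC$ be a closure system of $t$-stable sets, and let $U\in\cC$ satisfy $e(S)<t|S|$ for all nonempty $S\subseteq U$. Then $U$ has a common basis.
\end{lemma}

A \emph{measure on $X$} is a formal integer combination of colorings of $X$. Its \emph{marginal} on $Y\subseteq X$ is obtained by restricting each coloring to $Y$ and collecting terms.

\subsection{Complexes of List Colorings}

Let $F$ be a graph with a finite list $\Lambda(v)$ of colors at each vertex. The proper partial colorings from these lists, viewed as sets of vertex--color pairs, form a simplicial complex $\Sigma(F,\Lambda)$ that includes the empty face. We write $\hgy_j$ for integral homology at the faces with $j$ elements, that is, for reduced homology in dimension $j-1$. It is zero for $j<0$.

Engstr\"om~\cite{Eng11} proved that these complexes are highly connected when the number of colors is quadratic in the maximum degree. We need a linear bound. The idea of splitting along the colors of one vertex and comparing the complexes $\Sigma_\Gamma$ below is taken from~\cite{BB26}. We give a direct proof of the statement we use, and we do not claim it as new.

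\begin{lemma}\label{lem:homology}
Let $\Delta\ge1$, let $F$ have maximum degree at most $\Delta$, and put
\[
w(v)=\min\Bigl\{1,\max\Bigl\{0,\frac{|\Lambda(v)|-2\deg_F(v)}{\Delta}\Bigr\}\Bigr\},
\qquad w=\sum_{v\in V(F)}w(v).
\]
Then $\hgy_j(\Sigma(F,\Lambda))=0$ for all $j<w$.
\end{lemma}
\begin{proof}
We use induction on the number of vertices. If there are none, then $w=0$ and there is nothing to prove. We repeatedly use that a finitely filtered chain complex has $\hgy_j=0$ if all successive quotients of the filtration do.

Write $\Sigma=\Sigma(F,\Lambda)$, and fix a vertex $u$ and an integer $j<w$. For $\Gamma\subseteq\Lambda(u)$, let $\Sigma_\Gamma$ be the complex of $F-u$ in which the colors of $\Gamma$ are removed from the lists of the neighbors of $u$. Each of these at most $\Delta$ neighbors loses one unit of degree and at most $|\Gamma|$ colors. So the total weight $w_\Gamma$ of the new instance satisfies
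\begin{equation}\label{eq:weight}
w_\Gamma\ge w-w(u)-\max\{0,|\Gamma|-2\}.
\end{equation}
Let $\Sigma^+$ be the complex whose faces are the sets $(\{u\}\times\Gamma)\cup\sigma$ with $\Gamma\subseteq\Lambda(u)$ and $\sigma\in\Sigma_\Gamma$. Then $\Sigma$ is the subcomplex given by $|\Gamma|\le1$. If we filter the chain complex of $\Sigma^+$ by $|\Gamma|$, the successive quotients are direct sums of the chain complexes of the $\Sigma_\Gamma$, shifted up by $|\Gamma|$.

Suppose first that $w(u)=0$. For $|\Gamma|\le1$ we have $w_\Gamma\ge w$, so $\hgy_{j-|\Gamma|}(\Sigma_\Gamma)=0$ by induction. Hence $\hgy_j(\Sigma)=0$.

Now suppose that $w(u)>0$, so that $|\Lambda(u)|>\deg_F(u)$. Filter the chain complex of $\Sigma^+$ by $|\sigma|$ instead. The quotients are direct sums, over $\sigma$, of shifted augmented chain complexes of the full simplex on the colors that $\sigma$ leaves available at $u$. Some color is always available, so these complexes are acyclic, and so is $\Sigma^+$. Therefore $\hgy_j(\Sigma)\cong\hgy_{j+1}(\Sigma^+,\Sigma)$. For $|\Gamma|\ge2$, inequality~\eqref{eq:weight} gives $w_\Gamma\ge w+1-|\Gamma|>j+1-|\Gamma|$, so $\hgy_{j+1-|\Gamma|}(\Sigma_\Gamma)=0$ by induction. The filtration by $|\Gamma|$ now gives $\hgy_{j+1}(\Sigma^+,\Sigma)=0$.
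\end{proof}

\begin{corollary}\label{cor:fill}
Let $F$ have vertex set $X\cup\{y\}$, where $y\notin X$, and maximum degree at most $\Delta$, where $\Delta\ge1$. Suppose that $|\Lambda(v)|\ge\Delta+2\deg_F(v)$ for all $v$. Let $\nu$ be a measure on the list colorings of $X$ whose marginal on $X\setminus\{x\}$ is zero for every $x\in X$. Then some measure on the list colorings of $X\cup\{y\}$ has marginal $\nu$ on $X$, and marginal zero on $(X\cup\{y\})\setminus\{x\}$ for every $x\in X$.
\end{corollary}
\begin{proof}
Orient the faces by an order of the vertices of $F$ in which $y$ is first. The boundary of a measure is then the alternating sum of the marginals obtained by dropping one vertex. So $\nu$ is a cycle. Since $w=|X|+1$, Lemma~\ref{lem:homology} shows that $\nu$ is the boundary of a chain of faces with $|X|+1$ elements. This chain is a measure on $X\cup\{y\}$. The marginals in its boundary live on different vertex sets, so the one on $X$ is $\nu$ and the others are zero.
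\end{proof}

\subsection{Lifting Pure Measures}

Assume the hypotheses of Lemma~\ref{lem:clique-basis}. Every nonempty subgraph of $G[U]$ has a vertex of degree less than $2t$. We can therefore order $U$ so that each vertex has fewer than $2t$ earlier neighbors in $U$.

Call $W\subseteq U$ \emph{full} if each vertex of $U\setminus W$ has fewer than $t$ later neighbors in $W$. The empty set is full, and so is each member of $\cC$ contained in $U$. A vertex $x$ of a full set $W$ is \emph{extreme} if it has fewer than $t$ later neighbors in $W$. In that case $W\setminus\{x\}$ is full. A measure on $W$ is \emph{pure} if its marginal on $W\setminus\{x\}$ is zero for every extreme vertex $x$.

\begin{claim}\label{cl:lift}
Let $\mu$ be a pure measure on a full set $W$. There is a measure $\hat\mu$ on $U$ whose marginal on $W$ is $\mu$ and whose marginal on every full set $C\not\supseteq W$ is zero.
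\end{claim}
\begin{proof}
Let $X$ be the set of extreme vertices of $W$. Suppose that $C$ is full and $W\not\subseteq C$. All later neighbors in $W$ of the last vertex of $W\setminus C$ lie in $C$, so this vertex is extreme. It thus suffices to make the marginal of $\hat\mu$ on $U\setminus\{x\}$ zero for every $x\in X$.

Put $\Delta=3t$, so that there are $6\Delta$ colors, and reserve a set $Q$ of $3\Delta$ of them. We add the vertices of $U\setminus W$ in increasing order. On the current set $S\supseteq W$ we maintain a measure $\nu$ with three properties:
\begin{itemize}
\item its marginal on $W$ is $\mu$;
\item its marginal on $S\setminus\{x\}$ is zero for each $x\in X$;
\item the colorings in its support use only colors from $Q$ on $S\setminus W$.
\end{itemize}
We start with $S=W$ and $\nu=\mu$.

Let $y$ be the next vertex, and let $F=G[X\cup\{y\}]$. The vertex $y$ has at most $\Delta$ neighbors in $S$, because its later neighbors in $S$ lie in the full set $W$. Each $x\in X$ has at most $\Delta$ neighbors in $W\cup\{y\}$, because $x$ is extreme. In particular, $F$ has maximum degree at most $\Delta$.

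Group the support of $\nu$ by the restriction $\sigma$ to $S\setminus X$. For each $\sigma$ that occurs, we obtain a measure $\nu_\sigma$ on $X$ whose marginal on each $X\setminus\{x\}$ is zero. For $x\in X$, let $\Lambda(x)$ be the set of colors that $\sigma$ does not use on neighbors of $x$. Let $\Lambda(y)$ be the set of colors in $Q$ that $\sigma$ does not use on neighbors of $y$. Then $\nu_\sigma$ is supported on list colorings.

Of the $3\Delta$ colors in $Q$, at most $\Delta-\deg_F(y)$ are missing from $\Lambda(y)$. Of the $3\Delta$ colors outside $Q$, at most $\Delta-\deg_F(x)$ are missing from $\Lambda(x)$, since $\sigma$ uses these colors only on $W\setminus X$. So every vertex $v$ of $F$ has $|\Lambda(v)|\ge2\Delta+\deg_F(v)\ge\Delta+2\deg_F(v)$. Apply Corollary~\ref{cor:fill} to $\nu_\sigma$, join each resulting coloring with $\sigma$, and sum over $\sigma$. This gives a measure on $S\cup\{y\}$ with the three properties.
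\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:clique-basis}]
Each coloring of a full set extends to $U$ greedily in increasing order, since each vertex sees fewer than $3t$ colored neighbors. This gives the first condition of Definition~\ref{def:common}, and also $\Hom(U)\ne\varnothing$.

For each full $W$, the pure measures on $W$ form a free abelian group. Choose a basis of it, lift each basis element by Claim~\ref{cl:lift}, and extend $\mu\mapsto\hat\mu$ linearly. We call the lifts of the basis elements the \emph{lifts from $W$}. We claim that for each full $C$, the marginals on $C$ of the lifts from the full sets $W\subseteq C$ form a basis of the measures on $C$.

For independence, suppose that $\sum_{W\subseteq C}\hat\mu_W$ has marginal zero on $C$, where $\mu_W$ is pure on $W$ and not all $\mu_W$ are zero. Take an inclusion-minimal $W$ with $\mu_W\ne0$. The marginal of the sum on $W$ is then $\mu_W$, a contradiction.

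For spanning, take a measure on $C$, and process the full subsets of $C$ in order of nondecreasing size. We keep the marginals on all processed sets equal to zero. When we reach $W$, the current marginal $\mu$ on $W$ is pure, because each set $W\setminus\{x\}$ with $x$ extreme has been processed. Subtract the marginal of $\hat\mu$ on $C$. This clears the marginal on $W$. It does not affect the sets processed earlier, since none of them contains $W$. After we process $C$ itself, the measure is zero.

Taking $C=U$, we see that all the lifts together are a basis of the measures on $U$. Let $\cB$ be the dual basis of $M(U)$, and put $A(b)=W$ if $b$ is dual to a lift from $W$. For a full set $C$, the group $M(C)$ consists of the functionals that factor through the marginal on $C$. Taking this marginal kills the lifts from sets $W\not\subseteq C$ and sends the other lifts to a basis. Hence $M(C)$ is spanned by the $b$ with $A(b)\subseteq C$.
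\end{proof}

\section{Lower Bounds for Approximate Graph Coloring}\label{sec:coloring}

We now prove the two formal statements on coloring.

\begin{theorem}\label{th:random}
Let $G$ be sampled from $\gnd$ or from $\gnp$, where $d=d(n)\ge3$.
\begin{enumerate}
\item There is an absolute constant $\beta>0$ such that, if $d\le n^{1/10}$, then with high probability $G$ is $k$-hard for $K_3$ for all $2\le k\le\beta n/(d^6\log d)$.
\item For each integer $t\ge2$ there is $\beta_t>0$ such that, if $d=o(n^{1-1/t})$, then with high probability $G$ is $k$-hard for $K_{18t}$ for all $2\le k\le\beta_tn/(d^{t/(t-1)}\log d)$.
\end{enumerate}
\end{theorem}

When $d\le n^{1/10}$ exceeds a large enough constant, these graphs have chromatic number greater than $d/(4\log d)$ with high probability~\cite{Fri90,CFRR02}. So Theorem~\ref{th:random} improves \cite[Theorem~6.1]{CGP26} on the same instances. By the size--degree relation~\cite{IPS99}, its first part also gives a lower bound of $\exp(\Omega(n/(d^{12}\log^2d)))$ on the number of monomials in a polynomial calculus refutation.

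\begin{theorem}\label{th:coloring}
Let either $c\ge3$ and $\theta=6$, or $c\ge18t$ and $\theta=t/(t-1)$ for an integer $t\ge2$. There is $\beta>0$, depending only on $\theta$, such that the following holds for all $n$ and all $\ell\ge3$. Whenever $2\le k\le\beta n/(\ell^\theta\log^{\theta+1}\ell)$, some $n$-vertex graph of chromatic number greater than $\ell$ is $k$-hard for $K_c$.
\end{theorem}

For $c\ge36$, the choice $t=\lfloor c/18\rfloor$ gives $\theta=1+O(1/c)$. For $\ell$ large in terms of $c$, the constant and the logarithms can be absorbed into the exponent. This yields the lower bounds of Theorem~\ref{th:intro-coloring}.

\subsection{Sparsity and Closure}

A graph is \emph{$(s,\rho)$-sparse} if $e(S)\le\rho|S|$ for all sets $S$ of at most $s$ vertices. Given a constant $\tau>1$ and numbers $n$ and $d\ge3$, we use the parameters
\begin{equation}\label{eq:params}
\theta=\frac{\tau}{\tau-1},\qquad
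\eta=\frac{\tau-1}{2\log d},\qquad
\gamma=\frac{e^{-1-7/(\tau-1)}}{16\tau},\qquad
s=\frac{\gamma n}{d^{\theta}}.
\end{equation}
The next two lemmas are standard calculations, which we include to track the dependence on $d$.

\begin{lemma}\label{lem:sparse}
Let $G$ be sampled from $\gnd$ or $\gnp$, and let $s\ge1$. For every set $F$ of at most $nd/8$ vertex pairs, $\Pr[F\subseteq E]\le(2d/n)^{|F|}$. Moreover, the probability that $G$ is not $(s,\tau-\eta)$-sparse is at most a function of $\tau$ and $s$ that tends to $0$ as $s\to\infty$.
\end{lemma}
\begin{proof}
The first assertion is clear for $\gnp$. For $\gnd$ we use a switching, and we note that $s\ge1$ implies $d+1\le n/8$. Let $|F|\le nd/8$ and $uv\notin F$, and take a $d$-regular graph containing $F$ and $uv$. Choose an ordered edge $(x,y)$ outside $F$, with $x$ not equal or adjacent to $u$ and with $y$ not equal or adjacent to $v$. There are at least $nd-2|F|-2d(d+1)\ge nd/2$ choices. Replacing $uv,xy$ by $ux,vy$ gives a $d$-regular graph that contains $F$ but not $uv$, and each such graph arises in at most $d^2$ ways. So $\Pr[uv\in E\mid F\subseteq E]\le2d/n$, and the assertion follows by induction on $|F|$.

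For the second assertion, put $\rho=\tau-\eta$, so that $\rho-1\ge(\tau-1)/2$. Then
\[
\frac{2+\rho}{\rho-1}\le1+\frac6{\tau-1}
\qquad\text{and}\qquad
\frac{\rho}{\rho-1}\le\theta+\frac1{(\tau-1)\log d},
\]
which by the choice of $\gamma$ gives $(s/n)^{\rho-1}\le e^{-2-\rho}d^{-\rho}$. For $1\le j\le s$, let $m=\lfloor\rho j\rfloor+1$. We have $j\le m\le nd/8$ and $ejd/n\le1$. The probability that some $j$ vertices span at least $m$ edges is at most
\[
\Bigl(\frac{en}j\Bigr)^j\Bigl(\frac{ej^2}{2m}\cdot\frac{2d}n\Bigr)^m
\le\Bigl(\frac{en}j\Bigr)^j\Bigl(\frac{ejd}n\Bigr)^{\rho j}
\le e^{-j}\Bigl(\frac js\Bigr)^{(\tau-1)j/2}.
\]
The sum over $j\le s$ tends to $0$ as $s\to\infty$, by dominated convergence.
\end{proof}

The next lemma is the deletion argument of Erd\H{o}s~\cite{Erd59}.

\begin{lemma}\label{lem:girth}
For each $\tau>1$ there is $B$ such that the following holds for all $\ell\ge3$, with $d=24\ell\log\ell$. If $n\ge Bd^\theta$, then there is an $(s,\tau-\eta)$-sparse $n$-vertex graph with girth greater than $\theta$ and chromatic number greater than $\ell$.
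\end{lemma}
\begin{proof}
Sample $G$ from $\gnp$. The expected number of cycles of length at most $\theta$ is at most $d^\theta\le n/B$. For $a=\lceil n/(2\ell)\rceil$ and large $B$, we have $a-1\ge n/(4\ell)$. So the expected number of independent sets of size $a$ is at most
\[
\Bigl(\frac{en}a\,e^{-d(a-1)/(2n)}\Bigr)^a\le\bigl(2e\ell\, e^{-d/(8\ell)}\bigr)^a=(2e/\ell^2)^a\le(2/3)^a.
\]
Both $a$ and $s\ge\gamma B$ are large when $B$ is. By Markov's inequality and Lemma~\ref{lem:sparse}, some outcome is sparse, has at most $n/2$ short cycles, and has no independent set of size $a$. Choose one vertex on each short cycle and delete all edges at it. The vertices not chosen number at least $n/2$, and they induce a graph that is not $\ell$-colorable.
\end{proof}

\begin{lemma}[Closure size lemma]\label{lem:closure}
Let $G$ be $(s,\tau-\eta)$-sparse with $s\ge2\theta$, and let $X\subseteq V$ have size at most $s/(4\theta\log d)$.
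\begin{enumerate}
\item If $\theta\ge2$ is an integer, then $X$ is contained in a $\theta$-closed set of size at most $s$.
\item If $\tau\ge2$ is an integer, then $X$ is contained in a $\tau$-stable set of size at most $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $S=X$, and enlarge $S$ until it has the required property. In the first case, take a path or cycle that violates the definition, and add a maximal segment of its vertices that lie outside $S$. This adds $j\le\theta-1$ vertices and at least $j+1\ge\tau j$ edges. In the second case, add one vertex that has at least $\tau$ neighbors in $S$.

In both cases, each step adds fewer than $\theta$ vertices and preserves the inequality $e(S)\ge\tau(|S|-|X|)$. As long as $|S|\le s$, sparsity then gives $|S|\le\tau|X|/\eta=2\theta|X|\log d\le s/2$. So the next step again has $|S|\le s$, and by induction the process ends with $|S|\le s$.
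\end{proof}

\subsection{Proofs of the Lower Bounds}

For three colors, we obtain the reference coloring $\omega$ from the following theorem.

\begin{theorem}[Borodin, Hartke, Ivanova, Kostochka, and West~\cite{BHIKW08}]\label{th:c5}
If a graph is triangle-free and all its subgraphs have average degree less than $12/5$, then it has a homomorphism to $C_5$.
\end{theorem}

\begin{lemma}\label{lem:sparse-hard}
Let $G$ be $(s,\tau-\eta)$-sparse with $s\ge2\theta$, and let $k\ge2$.
\begin{enumerate}
\item Suppose that $\tau=6/5$, and let $Z$ be the set of vertices that lie on triangles. If $k+|Z|\le s/(24\log d)$, then $G$ is $k$-hard for $K_3$.
\item Suppose that $\tau=t\ge2$ is an integer. If $k\le s/(4\theta\log d)$, then $G$ is $k$-hard for $K_{18t}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first part we have $\theta=6$. Let $\cC$ consist of the $6$-closed sets of size at most $s$ that contain $Z$. By Lemma~\ref{lem:closure}, this is a $k$-covering closure system. Its least member $C_0$ is $3$-colorable, since by sparsity every nonempty subgraph of $G[C_0]$ has a vertex of degree at most $2$.

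For $U\in\cC$, the graph $G[U\setminus C_0]$ satisfies the hypotheses of Theorem~\ref{th:c5}, so it maps to $C_5$. Compose this map with the homomorphism $C_5\to C_3$ that sends $0,1,2,3,4$ to $0,1,2,0,1$. The latter orients $C_5$ as $0\to1\to2\to3\to4$ and $0\to4$, so the composition has height at most $4$. Lemma~\ref{lem:cycle-basis} applies with $g=3$, $a=4$, and $L=6$. Thus every member has a common basis, and Lemma~\ref{lem:transfer} gives the conclusion.

For the second part, let $\cC$ consist of the $t$-stable sets of size at most $s$, and apply Lemmas~\ref{lem:closure}, \ref{lem:clique-basis}, and~\ref{lem:transfer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:random}]
Take $\tau=6/5$ in the first part and $\tau=t$ in the second. In both parts the assumption on $d$ gives $s\to\infty$, so $G$ is $(s,\tau-\eta)$-sparse with high probability by Lemma~\ref{lem:sparse}. The second part now follows from Lemma~\ref{lem:sparse-hard}.

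In the first part, the expected number of triangles is $O(d^3)$ by Lemma~\ref{lem:sparse}. So with high probability $|Z|\le n^{0.3}\log n$, whereas $s/\log d=\Omega(n^{0.4}/\log n)$. Hence Lemma~\ref{lem:sparse-hard} applies to all $2\le k\le s/(48\log d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:coloring}]
Let $\tau=\theta/(\theta-1)$ and $d=24\ell\log\ell$. Then $d^\theta\log d=O(\ell^\theta\log^{\theta+1}\ell)$. If $\beta$ is small enough, the assumption on $k$ therefore implies $k\le s/(4\theta\log d)$, and, since $k\ge2$, also $n\ge Bd^\theta$ and $s\ge2\theta$. Take the graph from Lemma~\ref{lem:girth}. When $\theta=6$ it has no triangles. Now apply Lemma~\ref{lem:sparse-hard} and Observation~\ref{obs:mono}.
\end{proof}

\section{Lower Bounds for Approximate Graph Homomorphism}\label{sec:hom}

The following theorem gives the lower bound of Theorem~\ref{th:intro-hom}.

\begin{theorem}\label{th:hom}
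Let $H$ be a non-bipartite graph of odd girth $g$, and let $\theta=9g-6$. There is $\beta>0$, depending only on $g$, such that the following holds for all $n$ and all $\ell\ge3$. Whenever $2\le k\le\beta n/(\ell^\theta\log^{\theta+1}\ell)$, some $n$-vertex graph of chromatic number greater than $\ell$ is $k$-hard for $H$.
\end{theorem}

Every graph $H'$ is $\ell$-colorable for some constant $\ell$. So the theorem also shows that a linear level is needed to distinguish $G\to H$ from $G\not\to H'$ whenever $H\to H'$.

The only missing ingredient is a reference coloring of small height. We get it from a folklore lemma.

\begin{lemma}\label{lem:threads}
Let $m\ge3$ be odd. Let $F$ be a graph of girth at least $m$ in which every nonempty subgraph has fewer than $\frac{3m-6}{3m-7}$ times as many edges as vertices. Then $F\to C_m$.
\end{lemma}
\begin{proof}
Take a minimal counterexample, with $v$ vertices and $e$ edges. It is connected and has minimum degree at least $2$. By the girth assumption, it is not a cycle. So its edges split into \emph{threads}: paths or cycles whose ends have degree at least $3$ and whose inner vertices have degree $2$.

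Any two vertices of $C_m$, equal or not, are joined by a walk of each length at least $m-1$. If some thread had at least $m-1$ edges, we could delete its inner vertices, color the rest by minimality, and extend the coloring. So each thread has at most $m-2$ edges.

Suppose there are $f$ threads and $b$ vertices of degree at least $3$. Then $2f\ge3b$ and $e\le(m-2)f$. Hence $e-v=f-b\ge f/3\ge e/(3m-6)$, which means that $e\ge\frac{3m-6}{3m-7}v$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hom}]
By Observation~\ref{obs:mono} we may assume that $H=C_g$. Let $\tau=\theta/(\theta-1)$ and $d=24\ell\log\ell$. As in the proof of Theorem~\ref{th:coloring}, for small $\beta$ we have $k\le s/(4\theta\log d)$, $n\ge Bd^\theta$, and $s\ge2\theta$. Let $G$ be the graph from Lemma~\ref{lem:girth}, and let $\cC$ consist of its $\theta$-closed sets of size at most $s$. By Lemma~\ref{lem:closure}, this is a $k$-covering closure system. Its least member is $\varnothing$.

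Let $U\in\cC$. For $m=3g$ we have $3m-6=\theta\ge m$, so Lemma~\ref{lem:threads} gives a homomorphism $G[U]\to C_{3g}$. Compose it with the homomorphism $C_{3g}\to C_g$ defined by
\[
3i\mapsto i,\qquad 3i+1\mapsto i+1,\qquad 3i+2\mapsto i+2.
\]
The latter orients $C_{3g}$ as $3i\to3i+1\to3i+2\leftarrow3i+3$, so the composition has height at most $2$. Since $\theta\ge g-1+2(g-2)$, Lemma~\ref{lem:cycle-basis} shows that $U$ has a common basis. Lemma~\ref{lem:transfer} completes the proof.
\end{proof}

\section{Upper Bounds}\label{sec:upper}

We now show that the exponents $\Theta(g)$ and $1+\Theta(1/c)$ have the right order. The proofs adapt the ball-growing argument of Kierstead, Szemer\'edi, and Trotter~\cite{KST84} and the neighborhood recursion of Wigderson~\cite{Wig83}, so that they treat many balls or neighborhoods at once. Implicit constants in this section depend on $H$.

\begin{theorem}\label{th:upper}
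Let either $H$ be non-bipartite of odd girth $g$ and $\theta=(g-1)/2$, or $H=K_c$ with $c\ge3$ and $\theta=c/(c-1)$. There is $B=B(H)$ such that, if $\ell\ge B$ and $k\ge\max\{B,Bn/\ell^\theta\}$, then the $k$-consistency algorithm for $H$ rejects every $n$-vertex graph of chromatic number greater than $\ell$.
\end{theorem}

In the next two lemmas, $G$ is a graph on $m\ge k$ vertices that has a $k$-consistent collection $\kappa$ for $H$.

\begin{lemma}\label{lem:upper-girth}
If $H$ has odd girth $2r+1$ and $k\ge2r$, then $G$ has an independent set of size $\Omega(m/\lambda)$, where $\lambda=(m/k)^{1/r}$.
\end{lemma}
\begin{proof}
We use one consequence of consistency. Suppose that $\varphi\in\kappa(S)$ and that $z,z'\in S$, possibly equal, have the same color. Then no walk of odd length at most $2r-1$ joins $z$ to $z'$. Indeed, $\varphi|_{\{z,z'\}}$ would extend to the vertices of the walk, giving a closed odd walk of length at most $2r-1$ in $H$.

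Repeat the following until no vertices remain. Pick a vertex as a \emph{center}, and let $B_i$ be the ball of radius $i$ around it in the remaining graph. If $|B_{i+1}|\le\lambda|B_i|$ for some $0\le i\le r-2$, call $B_i$ a \emph{small piece} and delete $B_{i+1}$. Otherwise $|B_{r-1}|\ge\lambda^{r-1}$; call $B_{r-1}$ a \emph{large piece} and delete it.

Suppose that steps of the first kind delete at least $m/2$ vertices. The small pieces then have total size at least $m/(2\lambda)$. No edge joins two of them, and each is bipartite because $G$ has no odd cycle of length at most $2r-1$. So they contain an independent set of size at least $m/(4\lambda)$.

Otherwise, the large pieces cover at least $m/2$ vertices. Since $k\lambda^{r-1}=m/\lambda$, we can choose at most $k$ of them that cover at least $m/(2\lambda)$ vertices. Fix a member $\varphi$ of $\kappa$ on their centers. Label each covered vertex by the color of its center and by its distance from that center within the piece. By the first paragraph, vertices with the same label are not adjacent. There are at most $r|V(H)|$ labels, so some label class is large enough.
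\end{proof}

\begin{lemma}\label{lem:upper-clique}
If $H=K_c$ with $c\ge1$ and $k\ge2^c$, then $G$ has an independent set of size $\Omega(k\lambda)$, where $\lambda=(m/k)^{1/c}$.
\end{lemma}
\begin{proof}
We use induction on $c$. For $c=1$, the graph has no edges. Let $c\ge2$. Any $k$ vertices contain an independent set of size at least $k/c$, so we may assume that $\lambda\ge3c$. Put $D=\lambda^{c-1}$ and $h=\lfloor k/2\rfloor$.

Repeatedly pick a \emph{center} of degree at least $D$ in the remaining graph, and delete it together with $\lceil D\rceil$ of its remaining neighbors, its \emph{leaves}. Stop after $h$ centers, or when no such vertex remains. At most $3kD/2\le m/2$ vertices are deleted. If we stop before $h$ centers, the remaining graph has maximum degree less than $D$. It then has an independent set of size at least $m/(4D)=k\lambda/4$.

Otherwise, let $S$ be the set of centers and fix $\varphi\in\kappa(S)$. For some color $a$, the leaves of the centers of color $a$ form a set $Y$ of size at least $hD/c\ge kD/(3c)\ge k$. For $X\subseteq Y$ with $|X|\le k-h$, take the restrictions to $X$ of the members of $\kappa(S\cup X)$ that extend $\varphi$. These form a $(k-h)$-consistent collection on $G[Y]$ that avoids the color $a$. By induction, $Y$ contains an independent set of size $\Omega(kD^{1/(c-1)})=\Omega(k\lambda)$.
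\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
Suppose that the algorithm accepts an $n$-vertex graph $G$. If $n\le k$, then $\chi(G)\le|V(H)|\le\ell$. Otherwise, by the two lemmas, every induced subgraph on $m\ge k$ vertices has an independent set of size $\Omega(m(k/m)^{1/\theta})$. Remove such sets one at a time. It takes $O((m/k)^{1/\theta})$ of them to go from $m$ vertices to at most $m/2$, or to fewer than $k$. The last fewer than $k$ vertices need at most $|V(H)|$ colors. Summing a geometric series gives $\chi(G)=O((n/k)^{1/\theta})$, which is at most $\ell$ when $B$ is large enough.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

Common bases give lower bounds for both cohomological $k$-consistency and polynomial calculus, and they can be built inside each small set without regard to the others. For approximate graph coloring and approximate graph homomorphism, this reduces the loss in the level to a polynomial in the gap.

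We have determined the exponents only up to constant factors, in $\theta$ for odd cycles and in $\theta-1$ for cliques. The exact values are open. For three colors, our exponent $6$ comes from excluding hops of length up to $6$ and from the density bound in Theorem~\ref{th:c5}. It would be interesting to know whether cohomological $k$-consistency has a smaller or larger threshold level than plain $k$-consistency on random graphs, by more than polylogarithmic factors. Since it is the stronger algorithm, the question is whether its linear equations help at all on these instances.

Our integer solutions have no reason to be nonnegative, so the method says nothing about hierarchies that include linear or semidefinite programming. Finally, our constructions use the structure of cycles and cliques. We do not know whether common bases exist on sparse instances of every null-constraining CSP with binary constraints.

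\end{document}
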